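\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Xr}{X_{\mathrm{reg}}}

\begin{document}
\title[Maximal factors of substitution shifts]{Maximal almost automorphic and bijective factors of substitution shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal bijective substitution factors of a primitive aperiodic substitution shift of constant length, with no assumption on the height or on the factor map. If the column number is $d$, there are at most as many of them as $d$ has prime factors, and they can be read off from shifted versions of the first $d-1$ powers of the substitution. Both bounds are optimal. For almost injective factors the first power suffices, which replaces a doubly exponential search of Bustos-Gajardo, Kellendonk and Yassawi by $\ell-1$ tests, where $\ell$ is the length. We also obtain the largest almost automorphic factor from the words of length two. All these factors can be computed in polynomial time.
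\end{abstract}

\maketitle

\section{Introduction}

This article concerns two kinds of factors of the shift $(X_\theta,\sigma)$ generated by a primitive aperiodic substitution $\theta$ of constant length $\ell$. A factor map is {\em almost injective} if one of its fibres is a single point. A minimal system is {\em almost automorphic} if it has an almost injective factor map onto an equicontinuous system. By a {\em bijective factor} we mean a factor map onto the shift of a primitive aperiodic bijective substitution, of any length. We ask:
\begin{enumerate}
\item which almost automorphic factors does $(X_\theta,\sigma)$ have, and
\item which bijective factors does it have?
\end{enumerate}

Bustos-Gajardo, Kellendonk and Yassawi \cite{BKY} gave an existence criterion for non-equicontinuous factors of the first kind. They also gave one for the second kind, under two restrictions: $\theta$ has trivial height, and the factor map is almost injective. We remove both restrictions, replace the bounds in both criteria by optimal ones, and find the maximal factors of each kind.

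We write $S_\theta$ for the semigroup generated by the column maps of $\theta$, $c$ for the least rank of its elements, and $h$ for the height. Then $d=c/h$ is Dekking's {\em column number} \cite{Dekking,LM}. The shifted substitution $(\theta^n)^{(+k)}$ is the substitution on allowed two-letter words which acts on $X_\theta$ as $\sigma^k\theta^n$. For $n=1$ and $k=0$ it is the two-block substitution $\theta^{(0,1)}$. An {\em inner encoding} of a substitution is its quotient by a partition of the alphabet which the column maps respect.

The criterion of \cite[Theorem 1.1]{BKY} for almost automorphic factors uses the three-letter words of the pure base of $\theta$, which are words of length $3h$ in $X_\theta$. Words of length two are enough, and single letters are not. In Definition \ref{def:alpha} we define an inner encoding $\alpha_\theta$ of $\theta^{(0,1)}$, for which we prove the following.

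\begin{thm}\label{thm:aa}
Let $\theta$ be a primitive aperiodic length-$\ell$ substitution, of any height. Then $X_\theta$ has a non-equicontinuous almost automorphic factor if and only if $\alpha_\theta$ is aperiodic. In that case $X_{\alpha_\theta}$ is an almost injective extension of the maximal equicontinuous factor of $X_\theta$, and every almost automorphic factor of $X_\theta$ factors through it.
\end{thm}

For trivial height, \cite[Theorems 1.3 and 4.20]{BKY} say that an almost injective bijective factor exists if and only if some $S_{(\theta^n)^{(+k)}}$ has a unique minimal left ideal, where $n<(\ell-1)(\ell^j-1)$ and $k\le \ell^n$. Here $j$ is the length of a shortest product of column maps of rank $c$. It turns out that powers of $\theta$ are never needed.

\begin{thm}\label{thm:ai}
Let $\theta$ be a primitive aperiodic length-$\ell$ substitution, of any height, with $d>1$. The following are equivalent:
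\begin{enumerate}
\item $X_\theta$ has an almost injective bijective factor.
\item For some $0\le k\le \ell-2$, the semigroup $S_{\theta^{(+k)}}$ has a unique minimal left ideal.
\end{enumerate}
The integer $k$ is then unique, and each of the $\ell-1$ values occurs for some $\theta$.
\end{thm}

Our main result drops almost injectivity. Every substitution has a largest bijective inner encoding, its {\em fold} (Definition \ref{def:fold}). Let $\Omega(d)$ be the number of prime factors of $d$, counted with multiplicity.

\begin{thm}\label{thm:main}
Let $\theta$ be a primitive aperiodic length-$\ell$ substitution, with height $h$ and column number $d$. The following are equivalent:
\begin{enumerate}
\item $X_\theta$ has a bijective factor.
\item For some $1\le n\le d-1$ and $0\le k\le \ell^n-2$, the fold of $(\theta^n)^{(+k)}$ has more than $h$ letters.
\end{enumerate}
Moreover, there is a family of at most $\Omega(d)$ bijective factors, each given by a letter-to-letter code, such that every bijective factor of $X_\theta$ factors through exactly one of them. The bound $\Omega(d)$ is attained for every $d$. The bound $d-1$ is attained whenever $d=2^m$ with $m$ prime.
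\end{thm}

The members of this family are described in Theorem \ref{thm:power}. The range of $k$ in (2) is exponential, but only a short list of values has to be examined.

\begin{thm}\label{thm:poly}
Given a primitive aperiodic length-$\ell$ substitution on $\Aa$, the criteria of Theorems \ref{thm:aa}, \ref{thm:ai} and \ref{thm:main} can be decided in time polynomial in $|\Aa|$ and $\ell$. In the same time one can compute $\alpha_\theta$ and the codes of all the maximal bijective factors.
\end{thm}

It follows that the existence of a bijective factor is decidable for all primitive aperiodic substitutions, of constant length or not (Corollary \ref{cor:general}). We do not have such an extension for almost automorphic factors.

We now describe earlier work. Question (1) was studied for bijective substitutions by Martin \cite{Martin}, who already worked with two-letter words, and by Herning \cite{Herning}. The partition which defines $\alpha_\theta$ is a version of the coincidence partition of \cite{BKY} which takes the height into account. Barge \cite{Barge} studies related quotients of Pisot tiling spaces. The only treatment of question (2) that we know of is \cite{BKY}. Its bounds come from those of Coven, Quas and Yassawi \cite{CQY} on the translation which a conjugacy induces on the odometer. Infinite shift factors of $X_\theta$ are conjugate to constant length substitution shifts \cite{MY} and can be listed \cite{DL}; see also \cite{CDK}. So, for trivial height, one could in principle apply the criterion of \cite{BKY} to each factor in turn. This gives neither the bounds nor the running time above.

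Some of our tools are borrowed. The renormalisation of factor maps by the substitution goes back to Host and Parreau \cite{HP} and is used in \cite{BKY}. Step 1 in the proof of Theorem \ref{thm:power} is in the spirit of the rigidity theorem of \cite{HP}. The fold is Stallings' folding \cite{Stallings} of the graph of the column maps. The group $G$ below is the restriction of the Ellis semigroup to one fibre, as in \cite{KY}. The main new point is that $\theta$ induces a permutation which normalises $G$, and that the power of $\theta$ needed to see a bijective factor is controlled by the action of this permutation on representations of $G$.

The paper is organised as follows. Section \ref{sec:prelim} fixes notation, introduces $G$, and studies the equivalence relation defined by a shift factor. Section \ref{sec:aa} proves Theorem \ref{thm:aa}. In Section \ref{sec:bij} we first put bijective factors in a normal form and deduce Theorem \ref{thm:ai}. We then count the maximal bijective factors and bound the power of $\theta$, with examples which show that the bounds are sharp. We end with the algorithms.

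\section{Preliminaries}\label{sec:prelim}

\subsection{Constant length substitutions}

A substitution of length $\ell\ge2$ on a finite alphabet $\Aa$ is given by its {\em column maps} $\theta_0,\dots,\theta_{\ell-1}:\Aa\to\Aa$, through $\theta(a)=\theta_0(a)\cdots\theta_{\ell-1}(a)$. It is {\em bijective} if all of them are bijections. It acts on $\Aa^\Z$ by $\theta(x)_{i\ell+m}=\theta_m(x_i)$, so that $\theta\sigma=\sigma^\ell\theta$. If $m=\sum_{i<n}m_i\ell^i$ in base $\ell$, then $(\theta^n)_m=\theta_{m_0}\circ\cdots\circ\theta_{m_{n-1}}$.

A word is {\em allowed} if it occurs in some $\theta^n(a)$, and $X_\theta$ is the set of sequences whose subwords are all allowed. We write $\Aa^{(2)}$ for the set of allowed two-letter words, and call $b$ a {\em successor} of $a$ if $ab\in\Aa^{(2)}$. The substitution is {\em primitive} if for some $n$ each $\theta^n(a)$ contains every letter. Then $X_\theta$ is minimal, and we call $\theta$ {\em aperiodic} or {\em periodic} according as $X_\theta$ is infinite or finite.

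The images of the elements of $S_\theta$ of least rank $c$ are the {\em minimal sets} of $\theta$. Each element of $S_\theta$ maps each minimal set bijectively onto a minimal set.

For bijective substitutions the following test appears in \cite{KY}.

\begin{lem}\label{lem:periodic}
Let $\eta$ be a primitive length-$L$ substitution on $\Bb$ such that distinct letters have distinct images. Then $\eta$ is periodic if and only if every letter has only one successor. In that case $X_\eta$ is a cycle whose length is coprime to $L$.
\end{lem}

\begin{proof}
Unique successors force $X_\eta$ to be finite. If $X_\eta$ is finite, then $\eta$ permutes it, so some $\eta^n$ is the identity on it. Then $y_{[0,L^n)}=\eta^n(y_0)$ for all $y\in X_\eta$, and $y_0$ determines $y_1$. Also $\eta$ conjugates the cycle $\sigma$ to $\sigma^L$, which gives the last claim.
\end{proof}

\subsection{The maximal equicontinuous factor and its regular fibres}

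From now on $\theta$ is primitive and aperiodic, and $X=X_\theta$. We use the following classical facts \cite{Dekking,Mosse,Queffelec}.
\begin{itemize}
\item The map $\theta$ is injective on $X$, and for each $n$ the sets $\sigma^m\theta^n(X)$, $0\le m<\ell^n$, form a clopen partition of $X$. This defines a factor map $\pi=\pi_\theta$ onto the $\ell$-adic integers $\Z_\ell$, with $\pi\sigma=\pi+1$, $\pi\theta=\ell\pi$ and $\pi^{-1}(\ell^n\Z_\ell)=\theta^n(X)$.
\item The {\em height} $h$ is the largest integer coprime to $\ell$ for which there is a map $\gamma:\Aa\to\Z/h\Z$ with $\gamma(b)=\gamma(a)+1$ for all $ab\in\Aa^{(2)}$. Put $\gamma(x)=\gamma(x_0)$. Then $\rho=(\pi,\gamma):X\to\Z_\ell\times\Z/h\Z$ is the maximal equicontinuous factor.
\end{itemize}
The function $\gamma\theta-\ell\gamma$ on $X$ is continuous and shift invariant, hence constant. If $x=\sigma^m\theta^n(x')$ with $0\le m<\ell^n$, then $m$ and $x'_{-1}x'_0x'_1$ determine $x_{[-\ell^n,\ell^n]}$. So the fibres of $\pi$ are finite.

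Two points are {\em proximal} if they agree on arbitrarily long intervals. A fibre of $\pi$ is {\em regular} if no two distinct points in it are proximal. The maps $\sigma^{\pm1}$ and $\theta$ send regular fibres bijectively onto regular fibres.

\begin{lem}\label{lem:fibre}
Let $z=\sum z_n\ell^n\in\Z_\ell\setminus\Z$, and suppose that for each $n$ some product $\theta_{z_n}\cdots\theta_{z_N}$ has rank $c$. Then $\pi^{-1}(z)$ is regular and has $c$ points. The sets $\{x_i:x\in\pi^{-1}(z)\}$, $i\in\Z$, are exactly the minimal sets of $\theta$.
\end{lem}

\begin{proof}
Let $m_n=\sum_{i<n}z_i\ell^i$. Write $x\in\pi^{-1}(z)$ as $\sigma^{m_n}\theta^n(x^{(n)})$ and let $a_n=x^{(n)}_0$. Then $a_n=\theta_{z_n}(a_{n+1})$, and $x$ reads $\theta^n(a_n)$ on $[-m_n,\ell^n-m_n)$. These intervals exhaust $\Z$, since $z\notin\Z$. By compactness every sequence with $a_n=\theta_{z_n}(a_{n+1})$ arises, so the fibre is in bijection with the set of such sequences.

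The set $U_n=\bigcap_N\theta_{z_n}\cdots\theta_{z_N}(\Aa)$ is a minimal set, and $\theta_{z_n}$ maps $U_{n+1}$ bijectively onto $U_n$. So the fibre has $c$ points, and their letters at position $m-m_n$ form the minimal set $(\theta^n)_m(U_n)$. In particular the points differ everywhere. If $(\theta^n)_m$ has rank $c$, this set is its whole image, so every minimal set occurs.
\end{proof}

We fix a point $z$ whose digit sequence contains every finite word, and put $M=\pi^{-1}(z)$. This is a regular fibre, and $z$ is not rational.

A {\em transport} is a map from one regular fibre to another which is a pointwise limit of powers of $\sigma$. By compactness and the minimality of $\Z_\ell$, there is a transport between any two regular fibres. Transports are injective, by regularity, and compositions of transports are transports. Hence all regular fibres have $c$ points, the transports $M\to M$ form a group $G$, and inverses of transports are transports. The group $G$ is transitive because $X$ is minimal. A transport changes $\gamma$ by a constant, so $G$ permutes the $h$ level sets of $\gamma$ in $M$ transitively, and each has $d=c/h$ points.

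Fix a transport $u:\theta(M)\to M$ and define the permutation
\[ g:=u\circ\theta:M\to M. \]
We write $O(x,y)$ for the orbit closure of $(x,y)$ under $\sigma\times\sigma$. We call $(x,y)$ a {\em regular pair} if $x$ and $y$ lie in the same regular fibre.

\begin{lem}\label{lem:group}\leavevmode
\begin{enumerate}
\item The permutation $g$ normalises $G$. If $g^N=1$, then $\theta^N$ is a transport on every regular fibre.
\item Let $R\subset X^2$ be closed and invariant. Then $R\cap M^2$ is $G$-invariant. For $x,y\in M$ we have $(\theta^nx,\theta^ny)\in R$ if and only if $(g^nx,g^ny)\in R$.
\item If $(x,y)$ is a regular pair, then $O(x,y)$ is minimal.
\item If two regular pairs $(x,y)$, $(x',y')$ satisfy $(x_0,y_0)=(x'_0,y'_0)$, then some transport maps one to the other. In particular, distinct points of a regular fibre have distinct letters at position $0$.
\end{enumerate}
\end{lem}

\begin{proof}
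Since $\theta\sigma^i=\sigma^{\ell i}\theta$, the map $\theta v\theta^{-1}$ is a transport whenever $v$ is. So $g$ normalises $G$, and by induction $\theta^n|_M=u_ng^n$ for some transport $u_n$. If $g^N=1$ and $v:M\to M'$ is a transport, then $\theta^N|_{M'}=(\theta^Nv\theta^{-N})u_Nv^{-1}$. This proves (1). Transports and their inverses preserve $R$, which gives (2).

A regular pair in $O(x,y)$ is the image of $(x,y)$ under a transport, as we see by passing to a subsequence of shifts which converges on the whole fibre. Any minimal subsystem of $O(x,y)$ projects onto $X$, so it contains such an image, and therefore it contains $(x,y)$. This proves (3).

By (1), the pair of words $(\theta^N(x_0),\theta^N(y_0))$ occurs in $O(x,y)$ whenever $g^N=1$. Two minimal shifts with arbitrarily long common words are equal. So in (4) we have $(x',y')\in O(x,y)$, and the claim follows.
\end{proof}

\subsection{Shifted substitutions and inner encodings}

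Let $n\ge1$ and $0\le k\le\ell^n-2$. We abbreviate the substitution $(\theta^n)^{(+k)}$ of \cite{BKY} to $\theta^{[n,k]}$. It has alphabet $\Aa^{(2)}$ and length $\ell^n$. Its $m$-th column map sends $ab$ to the two-letter word at positions $m+k$, $m+k+1$ of $\theta^n(ab)$, counted from $0$.

When $X$ is identified with its two-block presentation, $\theta^{[n,k]}$ acts as $\sigma^k\theta^n$. With $t=k/(\ell^n-1)$ we get
\begin{equation}\label{eq:power}
(\theta^{[n,k]})^j=\theta^{[nj,\,(\ell^{nj}-1)t]} .
\end{equation}
The image of a letter under this power lists the two-letter subwords of a long allowed word. So $\theta^{[n,k]}$ is primitive and generates $X$. By minimality its factor map onto $\Z_\ell$ differs from $\pi$ by a constant. It therefore has the same regular fibres and the same least rank $c$ as $\theta$.

An {\em inner encoding} of a substitution $\zeta$ is a substitution $\eta$ of the same length, together with a surjection $\beta$ between the alphabets such that $\beta\zeta_m=\eta_m\beta$ for all $m$. An inner encoding $(\eta,\beta)$ of $\theta^{[n,k]}$ is primitive. It gives a factor map $F:X\to X_\eta$, with $F(x)_i=\beta(x_ix_{i+1})$ and
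\begin{equation}\label{eq:intertwine}
F\sigma^k\theta^n=\eta F .
\end{equation}

\subsection{The relation defined by a shift factor}

For a map $F$ on $X$, let $R_F=\{(x,y):F(x)=F(y)\}$. A factor map $F'$ factors through $F$ if and only if $R_F\subset R_{F'}$. For $R\subset X^2$, put
\[ R_n=\{(x,y):(\theta^nx,\theta^ny)\in R\}. \]
The first part of the next lemma is known \cite{Durand,MY}. The others are a form of the renormalisation argument of \cite{HP,BKY}.

\begin{lem}\label{lem:relation}
Let $F:X\to Y$ be a factor map onto an infinite shift, and let $R=R_F$.
\begin{enumerate}
\item $R\subset R_\pi$.
\item $R_p=R$ for some $p\geq1$.
\item There is a map $w$ on $\Aa^{(2)}$ such that $(x,y)\in R$ if and only if $w(x_ix_{i+1})=w(y_iy_{i+1})$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
After composing with a shift we may assume that $x_{[0,r]}$ determines $F(x)_0$.

(1) The shift $X$ is linearly recurrent \cite{Durand}: for some integer $K$, every allowed word of length $Kn$ contains all allowed words of length $n$. Let $n>r$ and let $v$ be a word of $Y$ of length $2Kn$. It contains all words of $Y$ of length $n$, and there are more than $n$ of these since $Y$ is infinite. So two occurrences of $v$ are more than $n$ apart. The allowed words of length $2Kn+r$ which are mapped to $v$ all occur in one allowed word of length $3K^2n$. Hence there are at most $3K^2$ of them, and $F$ has finite fibres.

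Let $(x,y)\in R$ and $\delta=\pi(y)-\pi(x)$. As $O(x,y)$ projects onto $X$, every $x'$ is $R$-related to a point with $\pi$-value $\pi(x')+\delta$. So the finite set $\pi(F^{-1}F(x))$ is invariant under addition of $\delta$. Since $\Z_\ell$ is torsion free, $\delta=0$.

(2), (3) If $\ell^n\ge r$, then $x_ix_{i+1}$ determines $F\theta^n(x)$ on $[i\ell^n,(i+1)\ell^n)$. So $R_n$ has the form described in (3). There are finitely many relations of that form, so $R_n=R_{n+p}$ for some $n$ and some $p\ge1$. Each $R_j$ is shift invariant and, by (1), contained in $R_\pi$. Therefore
\[ R_j=\bigcup_{0\le m<\ell}(\sigma^m\theta\times\sigma^m\theta)(R_{j+1}). \]
Thus $R_{j+1}$ determines $R_j$, and descending from $n$ to $0$ gives $R=R_p$. Finally $R=R_{jp}$ for all $j$, which proves (3).
\end{proof}

\section{The largest almost automorphic factor}\label{sec:aa}

In this section we construct an almost automorphic factor through which all others factor, and deduce Theorem \ref{thm:aa}.

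\begin{definition}\label{def:alpha}
Call $ab,a'b'\in\Aa^{(2)}$ {\em linked} if they lie in a common minimal set of $\theta^{(0,1)}=\theta^{[1,0]}$ and $\gamma(a)=\gamma(a')$. Let $\Qq_\theta$ be the finest partition of $\Aa^{(2)}$ which does not separate linked words. The column maps of $\theta^{(0,1)}$ send linked words to linked words, so $\Qq_\theta$ defines an inner encoding of $\theta^{(0,1)}$. We denote it by $\alpha_\theta$, and its factor map by $F_\alpha$.
\end{definition}

\begin{thm}\label{thm:aa-max}
Let $R^*=R_{F_\alpha}\cap R_\pi$. Then $X/R^*$ is an almost injective extension of $\Z_\ell\times\Z/h\Z$. Every factor map $F$ from $X$ onto an almost automorphic system satisfies $R^*\subset R_F$.
\end{thm}

\begin{proof}
Let $M'$ be a fibre given by Lemma \ref{lem:fibre} for $\theta^{(0,1)}$, and let $D=R_\rho\cap (M')^2$. By that lemma, the linked pairs are exactly the pairs $(x_ix_{i+1},y_iy_{i+1})$ with $(x,y)\in D$ and $i\in\Z$. Hence $D\subset R^*\subset R_\rho$, which proves the first claim.

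Let $F:X\to Y$ be a factor map, and let $q$ be an almost injective factor map from $Y$ onto an equicontinuous system. Let $(x,y)\in D$. Since $qF$ factors through $\rho$, the image of $O(x,y)$ in $Y^2$ consists of pairs identified by $q$. It projects onto $Y$, so it meets the diagonal. It is minimal by Lemma \ref{lem:group}, so it lies in the diagonal. Thus $D\subset R_F$.

The space $X/(R_F\cap R_\pi)$ maps to $\Z_\ell$ with finite fibres. So it is totally disconnected, and its shift factors separate its points. It is therefore enough to show that $R^*\subset R_{F'}$ whenever $F'$ is a factor map onto a shift and $D\subset R_{F'}$. If that shift is finite, then $R^*\subset R_\rho\subset R_{F'}$. If it is infinite, take $w$ from Lemma \ref{lem:relation}(3). It has equal values on linked words, so it is constant on the members of $\Qq_\theta$. Hence $R_{F_\alpha}\subset R_{F'}$.
\end{proof}

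\begin{proof}[Proof of Theorem \ref{thm:aa}]
If $\alpha_\theta$ is aperiodic, then $R^*=R_{F_\alpha}$ by Lemma \ref{lem:relation}(1), and the infinite shift $X_{\alpha_\theta}$ is not equicontinuous. If $\alpha_\theta$ is periodic, then $R_\rho\subset R_{F_\alpha}$, so $R^*=R_\rho$. In both cases the result follows from Theorem \ref{thm:aa-max}.
\end{proof}

\begin{example}
The bijective substitution
\[ \mathtt{a\mapsto abadcba,\quad b\mapsto badcbab,\quad c\mapsto cdcbadc,\quad d\mapsto dcbadcd} \]
has height $2$, and is treated in \cite{BKY} through its pure base. The minimal sets of $\theta^{(0,1)}$ are $\{\mathtt{ab,ba,cd,dc}\}$ and $\{\mathtt{ad,ba,cb,dc}\}$. So $\Qq_\theta$ consists of $A=\{\mathtt{ab,cd}\}$, $B=\{\mathtt{ba,dc}\}$ and $C=\{\mathtt{ad,cb}\}$, and
\[ \alpha_\theta:\quad A\mapsto ABCBCBA,\quad B\mapsto BCBCBAB,\quad C\mapsto ABCBCBC. \]
This is aperiodic by Lemma \ref{lem:periodic}, and so it generates the largest almost automorphic factor. The same construction on single letters would only give $\Z/2\Z$.
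\end{example}

\section{Factors onto bijective substitution shifts}\label{sec:bij}

In this section we prove Theorems \ref{thm:ai}, \ref{thm:main} and \ref{thm:poly}. No assumption is made on the height.

\subsection{Bijective inner encodings and folds}

\begin{lem}\label{lem:bijective}
Let $\eta$ be a primitive aperiodic bijective substitution of length $L$.
\begin{enumerate}
\item Distinct points of a fibre $\pi_\eta^{-1}(z)$ differ at every position of some half-line. If $z\notin\Z$, they differ everywhere.
\item The fibre $\pi_\eta^{-1}(z)$ is regular if and only if $z\notin\Z$.
\item In each fibre, every letter occurs at position $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_j$ be the residue of $z$ modulo $L^j$. The grid $-m_j+L^j\Z$ cuts every point of the fibre into words $\eta^j(b)$. By bijectivity, two points which differ at $i$ differ on the whole cell containing $i$. These cells increase to a half-line or to $\Z$. A half-line is only possible if the grids have a common point, that is, if $z\in\Z$. This proves (1).

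By Lemma \ref{lem:periodic} there are $y,y'$ with $y_{-1}=y'_{-1}$ and $y_0\ne y'_0$. Any limit point of $(\eta^jy,\eta^jy')$ is a pair of distinct proximal points over $0$. With (1), this gives (2). Each set $\sigma^{m_j}\eta^j(X_\eta)$ shows every letter at position $0$, and (3) follows by compactness.
\end{proof}

\begin{definition}\label{def:fold}
Let $\zeta$ be a substitution. Let $\approx$ be the smallest equivalence relation on its alphabet such that, for each $m$,
\[ u\approx v\iff\zeta_m(u)\approx\zeta_m(v). \]
The inner encoding defined by $\approx$ is the {\em fold} of $\zeta$.
\end{definition}

The fold is bijective, and the code of every bijective inner encoding of $\zeta$ is constant on the classes of $\approx$.

\begin{lem}\label{lem:fold}
Let $(\eta,\beta)$ be a bijective inner encoding of $\theta^{[n,k]}$.
\begin{enumerate}
\item The letter $\beta(ab)$ is determined by $a$. If $k>0$, it is also determined by $b$.
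\item If $\eta$ is periodic, then $\beta(ab)$ is determined by $\gamma(a)$.
\item If $\eta$ is the fold, then $\beta(ab)$ determines $\gamma(a)$, and $\eta$ is aperiodic if and only if it has more than $h$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
As $k\le\ell^n-2$, the image of $ab$ under the first column map of $\theta^{[n,k]}$ depends only on $a$. If $k>0$, its image under the last one depends only on $b$. The column maps of $\eta$ are injective, so (1) follows.

If $\eta$ is periodic, then $X_\eta$ is a cycle of length coprime to $\ell$, by Lemma \ref{lem:periodic}. A factor map from $\Z_\ell\times\Z/h\Z$ onto such a cycle depends only on the second coordinate, which gives (2). Finally, $ab\mapsto\gamma(a)$ defines a bijective inner encoding, with column maps of the form $j\mapsto\ell^nj+\text{const}$. With (2), this gives (3).
\end{proof}

By (1) we may regard $\beta$ as a map on $\Aa$, and we do so from now on. We write $\Pp_{n,k}$ for the partition of $\Aa$ defined by the fold of $\theta^{[n,k]}$.

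\subsection{The offset of a bijective factor}

We now show that every bijective factor is an inner encoding, at every power of $\theta$ which preserves its relation. We use Fagnot's form of Cobham's theorem \cite{Fagnot}: if two sequences are automatic in multiplicatively independent bases and have the same subwords, then they are eventually periodic. If $F:X\to X_\eta$ is a bijective factor, it applies to the image under $F$ of a $\theta$-periodic point and to an $\eta$-periodic point. So, after replacing $\eta$ by a power, we may assume that $\eta$ has length $\ell^q$. Then $\pi_\eta$ takes values in $\Z_\ell$, and $\pi_\eta F-\pi$ is constant by minimality. This constant is the $\kappa$-value of $F$ in \cite{CQY}.

\begin{prop}\label{prop:normal}
Let $F:X\to X_\eta$ be a bijective factor, and let $R=R_F$. After composing $F$ with a power of $\sigma$, we have $\pi_\eta F=\pi+t$ for a rational number $t\in[0,1)$. With this normalisation the following hold.
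\begin{enumerate}
\item There is a map $\beta$ on $\Aa$ with $F(x)_i=\beta(x_i)$.
\item If $n\ge1$ and $R_n=R$, then $k=(\ell^n-1)t$ is an integer, and $\beta$ is the code of a bijective inner encoding of $\theta^{[n,k]}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=\pi_\eta F-\pi$. Take any $n\geq 1$ with $R_n=R$; there is one by Lemma \ref{lem:relation}. Then $\theta^n$ induces a continuous injection $T_0$ of $X_\eta$, with
\[ T_0F=F\theta^n,\qquad T_0\sigma=\sigma^{\ell^n}T_0,\qquad \pi_\eta T_0=\ell^n\pi_\eta-(\ell^n-1)\kappa. \]
It sends distinct proximal points to distinct proximal points. So Lemma \ref{lem:bijective}(2) gives $(\ell^n-1)\kappa\in\Z$. Composing $F$ with a shift adds an integer to $\kappa$, so we can arrange that $\kappa=t\in[0,1)$. This normalisation does not depend on $n$. Put $k=(\ell^n-1)t$ and $T=\sigma^kT_0$. Then $0\le k\le\ell^n-2$, and
\begin{equation}\label{eq:T}
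TF=F\sigma^k\theta^n,\qquad \pi_\eta T=\ell^n\pi_\eta .
\end{equation}

We claim that a power of $T$ is a power of $\eta$. The maps $\eta^{-nj}T^{qj}$, $j\ge0$, are well defined and continuous, commute with $\sigma$, and preserve the fibres of $\pi_\eta$. Such a map is determined by its value at one point, so there are finitely many. Hence $\eta^{ni}T^{qj}=T^{qi}T^{qj}$ for some $j$ and some $i\geq1$. The set on which $\eta^{ni}$ and $T^{qi}$ agree is nonempty, closed and shift invariant, so it is $X_\eta$. This proves the claim. Write $\xi=\eta^{ni}=T^{qi}$. It is a bijective substitution of length $L=\ell^N$, where $N=nqi$.

(1) Let $r$ be the radius of $F$. We have $\xi^jF=F\sigma^{k_j}\theta^{Nj}$ with $k_j=(L^j-1)t$. So $x_0$ determines $\xi^jF(x)$ on $[r-k_j,L^j-k_j-r)$. As $t<1$, this interval contains the position $r$ when $j$ is large. The letter there is $(\xi^j)_r(F(x)_0)$, and it determines $F(x)_0$.

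(2) By continuity there is $s$ such that $y_{[i-s,i+s]}$ determines $Ty$ on $[i\ell^n,(i+1)\ell^n)$, for all $i\in\Z$. So $y_0$ determines $T\xi^j(y)=\xi^j(Ty)$ on $[s\ell^n,(L^j-s)\ell^n)$. For large $j$ this interval meets $[mL^j,(m+1)L^j)$ for each $0\le m<\ell^n$. Since $\xi$ is bijective, $y_0$ determines $(Ty)_m$. Thus $T$ is a substitution of length $\ell^n$. It is bijective because its power $\xi$ is. By \eqref{eq:T}, $(T,\beta)$ is an inner encoding of $\theta^{[n,k]}$.
\end{proof}

We call $t$ the {\em offset} of $F$. By \eqref{eq:intertwine}, an aperiodic bijective inner encoding of $\theta^{[n,k]}$ is already normalised, and its offset is $k/(\ell^n-1)$.

\begin{lem}\label{lem:offset}
Let $F$ be a bijective factor with offset $t$. Then $\pi^{-1}(-t)$ contains a proximal pair which is not in $R_F$. This pair lies in $R_\rho$, and in $R_{F'}$ for every bijective factor $F'$ with a different offset. In particular, if one bijective factor factors through another, their offsets are equal.
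\end{lem}

\begin{proof}
Normalise $F$ and $F'$, and take distinct proximal points in $\pi_\eta^{-1}(0)$. Under a factor map of minimal systems, every proximal pair is the image of a proximal pair \cite{Auslander}. This gives a proximal pair $(x,y)\notin R_F$ over $-t$. Proximal pairs lie in $R_\rho$. If $F'$ has offset $t'\ne t$, then $F'(x)$ and $F'(y)$ are proximal and lie over $t'-t\notin\Z$. So they are equal, by Lemma \ref{lem:bijective}(2).
\end{proof}

The next lemma reduces the condition $R_n=R$ to a statement about the finite set $M$.

\begin{lem}\label{lem:rigid}
Let $F:X\to X_\eta$ be a bijective factor, and let $R=R_F$.
\begin{enumerate}
\item For $x,y\in M$, we have $(x,y)\in R$ if and only if $F(x)_0=F(y)_0$. The number of classes of $R\cap M^2$ is the number of letters of $\eta$.
\item If $Q\subset R_\pi$ is closed and invariant and $Q\cap M^2\subset R$, then $Q\subset R$.
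\item If $g^n$ preserves $R\cap M^2$, then $R_n=R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,y)\in R_\pi\setminus R$. By Lemma \ref{lem:bijective}(1), $F(x)$ and $F(y)$ differ along a half-line. So $O(x,y)$ contains a minimal subsystem $O'$ consisting of pairs whose images under $F$ differ everywhere.

If $x,y\in M$, then $O'=O(x,y)$ by Lemma \ref{lem:group}(3), so $F(x)_0\ne F(y)_0$. As $F$ maps $M$ onto a fibre of $\pi_\eta$, Lemma \ref{lem:bijective}(3) completes the proof of (1). In general $O'$ projects onto $X$, so it meets $M^2$. It is disjoint from $R$, and it lies in $Q$ if $(x,y)$ does. This proves (2).

In (3), Lemma \ref{lem:group}(2) gives $R_n\cap M^2=R\cap M^2$. So $R_n\subset R$ by (2). Pulling back by $\theta^n$ repeatedly, we get $R\supset R_n\supset R_{2n}\supset\dots\supset R_{pn}=R$, with $p$ as in Lemma \ref{lem:relation}.
\end{proof}

\subsection{Almost injective factors}

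We use the following algebraic result, \cite[Theorem 4.1]{BKY}. If $\zeta$ is a constant length substitution whose semigroup has least rank $c$, then $S_\zeta$ has a unique minimal left ideal if and only if $\zeta$ has a bijective inner encoding on $c$ letters.

\begin{proof}[Proof of Theorem \ref{thm:ai}]
Let $F$ be an almost injective bijective factor, and let $R=R_F$. If $(x,y)\in R\cap M^2$, then $O(x,y)\subset R$ is minimal and projects onto $X$. As one class of $R$ is a single point, $O(x,y)$ meets the diagonal, and so $x=y$. Thus $R\cap M^2$ is the diagonal, which $g$ preserves. By Lemma \ref{lem:rigid}, $R_1=R$ and the alphabet of the factor has $c$ letters. Proposition \ref{prop:normal} with $n=1$ gives a bijective inner encoding of $\theta^{(+k)}$ on $c$ letters, with $0\le k\le\ell-2$.

Conversely, such an inner encoding is aperiodic by Lemma \ref{lem:fold}(2), because $c>h$. Its factor map $F$ is injective on $M$ by Lemma \ref{lem:rigid}(1), and $R_F\subset R_\pi$. So $F$ is almost injective.

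By Lemma \ref{lem:rigid}(2), any two almost injective bijective factors have the same relation. By Lemma \ref{lem:offset} they have the same offset $k/(\ell-1)$, so $k$ is unique. Finally, let $\eta$ be the length-$\ell$ substitution $0\mapsto0\cdots01$, $1\mapsto1\cdots10$, and let $\theta=\eta^{(+j)}$ with $0\le j\le \ell-2$. The conjugacy $F:X_\theta\to X_\eta$ satisfies $F\theta=\sigma^j\eta F$, so $\pi_\eta F-\pi=-j/(\ell-1)$. Hence $k\equiv-j$ modulo $\ell-1$, and every value occurs.
\end{proof}

\subsection{Maximal bijective factors}

Let $t$ be the offset of some bijective factor. When $(\ell^n-1)t\in\Z$, write $\Pp^t_n=\Pp_{n,(\ell^n-1)t}$. If $n$ divides $N$, then $\Pp^t_N$ refines $\Pp^t_n$, by \eqref{eq:power}. As $\Aa$ is finite, $\Pp^t_N$ is the same partition $\Pp^t$ for all sufficiently divisible $N$. Let $F_t$ be the factor map which sends each letter to its class in $\Pp^t$.

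\begin{thm}\label{thm:count}
Each $F_t$ is a bijective factor. A bijective factor factors through $F_t$ if and only if its offset is $t$. At most $\Omega(d)$ different offsets occur.
\end{thm}

\begin{proof}
By Proposition \ref{prop:normal}, every bijective factor with offset $t$ factors through $F_t$. So the fold which defines $F_t$ is aperiodic. Lemma \ref{lem:offset} completes the proof of the second claim.

Let $t_1,\dots,t_r$ be distinct offsets. Put $Q^0=R_\rho$ and $Q^i=Q^{i-1}\cap R_{F_{t_i}}$. By Lemma \ref{lem:offset}, $Q^{i-1}$ is not contained in $R_{F_{t_i}}$. By Lemma \ref{lem:rigid}(2), the equivalence relations $Q^i\cap M^2$ decrease strictly. They are invariant under the transitive group $G$, so all classes of $Q^i\cap M^2$ have the same size $d_i$. Now $d_0=d$, and $d_i$ is a proper divisor of $d_{i-1}$. Hence $r\le\Omega(d)$.
\end{proof}

\begin{example}\label{ex:count}
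Let $p_1,\dots,p_r$ be primes, not necessarily distinct, and let $L=r+2$. Let $\eta_i$ be the length-$L$ substitution $a\mapsto a\cdots a\,(a+1)$ on $\Z/p_i\Z$. It is primitive and bijective, and it is aperiodic by Lemma \ref{lem:periodic}. Put $\zeta_i=\eta_i^{(+(i-1))}$. Some power of the product $\zeta_1\times\dots\times\zeta_r$ restricts to a primitive substitution $\theta$ on a subalphabet.

The coordinate maps give bijective factors $X_\theta\to X_{\eta_i}$. Their offsets are congruent to $-(i-1)/(L-1)$ modulo $1$, so they are distinct. These maps together separate points, and they send $M$ onto regular fibres because $\pi(M)$ is not rational. A transport of a regular fibre of $X_{\eta_i}$ to itself commutes with the automorphism $a\mapsto a+1$, which permutes that fibre cyclically. So it is a power of this automorphism. Hence $G$ embeds in $\prod_i\Z/p_i\Z$, and $d$ divides $p_1\cdots p_r$. Theorem \ref{thm:count} gives $\Omega(d)\ge r$. So $d=p_1\cdots p_r$, and the bound $\Omega(d)$ is attained.
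\end{example}

\subsection{Bounding the power of the substitution}

\begin{thm}\label{thm:power}
Let $t$ be the offset of a bijective factor. Then $\Pp^t$ is the common refinement of the partitions $\Pp^t_n$ with $1\le n\le d-1$ and $(\ell^n-1)t\in\Z$. At least one of these has more than $h$ members.
\end{thm}

\begin{proof}
By Theorem \ref{thm:count} we have $d\ge2$. Choose $N$ with $\Pp^t_N=\Pp^t$ and $g^N=1$. Put $L=\ell^N$, $k=(L-1)t$ and $\zeta=\sigma^k\theta^N$. Let $(\eta,\beta)$ be the fold of $\theta^{[N,k]}$, with alphabet $\Bb$.

Let $\Xr$ be the union of the regular fibres, a dense subset of $X$. Define $\Phi:\Xr\to\C^\Bb$ by letting $\Phi(x)$ be the basis vector indexed by $\beta(x_0)$. Permutations of $\Bb$ act linearly on $\C^\Bb$, and \eqref{eq:intertwine} gives
\begin{equation}\label{eq:Phi}
\Phi(\sigma^m\zeta^jx)=(\eta^j)_m\,\Phi(x),\qquad 0\le m<L^j .
\end{equation}
We will split $\Phi$ into pieces, each of which is a bijective inner encoding preserved by a small power of $\theta$.

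\smallskip
{\em Step 1: averaging over fibres.} Let $E$ be a complex matrix, indexed by $M$, which commutes with $G$. This means that the function $E(x,y)$ on $M^2$ is $G$-invariant. It has a unique extension to all regular pairs which is invariant under transports. By Lemma \ref{lem:group}(4), $E(x,y)$ depends only on $(x_0,y_0)$. Put
\[ \Phi_E(x)=\sum_{y\,:\,\pi(y)=\pi(x)}E(x,y)\,\Phi(y),\qquad x\in \Xr. \]
We claim that $\Phi_E(x)=\varphi_E(x_0)$, where $\varphi_E$ is the code of a bijective inner encoding of $\theta^{[N,k]}$.

By Lemma \ref{lem:group}(1), $\sigma^m\zeta^j$ is a transport on each regular fibre. So $\Phi_E$ also satisfies \eqref{eq:Phi}. Choose a column map $(\theta^n)_i$ of rank $c$, with image $U$, and a letter $a\in U$. The set
\[ C=\{x\in\sigma^i\theta^n(X):x_0=a\} \]
is open and nonempty. If $x\in C\cap\Xr$, then the $c$ points in the fibre of $x$ have distinct letters at position $0$, and these letters lie in $U$. So each letter of $U$ occurs once, and $\Phi_E$ is constant on $C\cap\Xr$.

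Now let $b\in\Aa$, and let $[b]=\{x:x_0=b\}$. All points of $\zeta^j[b]$ read the same word on $[0,(1-t)L^j)$. For large $j$, minimality gives an $m$ with $0\le m<L^j$ and $\sigma^m\zeta^j[b]\subset C$. Since $(\eta^j)_m$ is invertible, \eqref{eq:Phi} shows that $\Phi_E$ is constant on $[b]\cap\Xr$. Call its value $\varphi_E(b)$.

By \eqref{eq:Phi} with $j=1$, the map $\varphi_E:\Aa\to\varphi_E(\Aa)$ is the code of an inner encoding of $\theta^{[N,k]}$. Its column maps are restrictions of the invertible maps $\eta_m$ to the finite set $\varphi_E(\Aa)$, so it is bijective. This proves the claim. As $\beta$ is the code of the fold, $\varphi_E$ is a function of $\beta$.

\smallskip
{\em Step 2: isotypic components.} Let $W\subset\C^M$ be the space of functions of $\beta(x_0)$. It is spanned by the coordinates of $\Phi|_M$, and $EW$ is spanned by the coordinates of $\Phi_E|_M$. By Step 1, $EW\subset W$ for every $E$ which commutes with $G$.

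Let $H$ be the finite group of unitary operators on $\C^M$ generated by $G$, by the scalar $e^{2\pi i/h}$, and by multiplication by the function $e^{2\pi i\gamma/h}$. The space $W$ is $H$-invariant, by Lemmas \ref{lem:group}(2), \ref{lem:rigid}(1) and \ref{lem:fold}(3). It is also invariant under every operator which commutes with $H$. Therefore $W$ is a sum of isotypic components of the $H$-module $\C^M$.

Every $H$-submodule is stable under multiplication by the indicator functions of the $h$ level sets of $\gamma$, and $G$ permutes these sets transitively. So a nonzero submodule has dimension at least $h$, and there are at most $c/h=d$ isotypic components.

The permutation $g$ normalises $G$, and $\gamma g-\ell\gamma$ is constant. So $g$ normalises $H$ and permutes the components. The functions of $\gamma$ form a $g$-invariant submodule of dimension $h$, which must be irreducible. The component which contains it is fixed by $g$, and there are at most $d-1$ others. Hence each component $V$ is fixed by $g^{n(V)}$ for some $1\le n(V)\le d-1$.

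\smallskip
{\em Step 3: conclusion.} For each component $V$, let $E_V$ be the orthogonal projection onto $V$, and put $\varphi_V=\varphi_{E_V}$. The $E_V$ add up to the identity, so $\Phi=\sum_V\Phi_{E_V}$. Thus the codes $\varphi_V$ together determine $\beta$.

If the inner encoding given by $\varphi_V$ is periodic, then $\varphi_V$ is a function of $\gamma$, by Lemma \ref{lem:fold}(2). This cannot happen for all $V$, since $\eta$ is aperiodic.

Otherwise $\varphi_V$ defines a normalised bijective factor with offset $t$. Let $R$ be its relation, and let $n=n(V)$. By Lemma \ref{lem:rigid}(1), $R\cap M^2$ consists of the pairs which no function in $E_VW$ separates. By Step 2, $E_VW$ is $V$ or $0$, so $g^n$ preserves $R\cap M^2$. Lemma \ref{lem:rigid}(3) gives $R_n=R$. By Proposition \ref{prop:normal}(2), $(\ell^n-1)t$ is an integer and $\varphi_V$ is constant on the members of $\Pp^t_n$. In particular the fold which defines $\Pp^t_n$ is aperiodic, so $\Pp^t_n$ has more than $h$ members.

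The map $\gamma$ is constant on the members of every $\Pp^t_n$. So the common refinement in the statement determines all the $\varphi_V$, and therefore refines $\Pp^t$. Conversely $\Pp^t$ refines every $\Pp^t_n$.
\end{proof}

\begin{example}\label{ex:RS}
Let $K=\F_{2^m}$, and let $\omega$ generate its multiplicative group. On $\Aa=K\times\{0,1\}$ define the length-$2$ substitution
\[ \theta:(v,\varepsilon)\mapsto(\omega v,0)\,(\omega v+\varepsilon,1). \]
For $m=1$ this is the Rudin--Shapiro substitution. Applying $\theta_{j_1},\dots,\theta_{j_n}$ in this order gives the map
\begin{equation}\label{eq:RS}
(v,\varepsilon)\mapsto\Big(\omega^nv+\omega^{n-1}\varepsilon j_1+\sum_{i=2}^n\omega^{n-i}j_{i-1}j_i,\ j_n\Big).
\end{equation}
All these maps have rank $2^m$, so $c=2^m$. Suitable words $0\cdots0110\cdots0$, of length divisible by $2^m-1$, give all the maps $(v,\varepsilon)\mapsto(v+\omega^i,0)$. So every letter can be reached from every other. As $\theta_0$ fixes $(0,0)$, $\theta$ is primitive. From
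\[ \theta^2(0,0)=(0,0)\,(0,1)\,(0,0)\,(1,1) \]
we see that $\theta$ is aperiodic, by Lemma \ref{lem:periodic}, and that $h$ divides $2$. So $h=1$ and $d=2^m$.

By Lemma \ref{lem:fibre}, all fibres over $\Z_2\setminus\Z$ are regular. By Lemma \ref{lem:offset} the only possible offset is $0$, so $\Pp_{n,k}$ has one member when $k>0$. By Lemma \ref{lem:fold}(1), $\Pp_{n,0}$ is the partition given by the fold of $\theta^n$, which we now compute.

Taking $j_1=0$ and $j_1=1$ in \eqref{eq:RS} gives $(v,0)\approx(v,1)\approx(v+\omega^{-1},0)$ for all $v$. Applying $(\theta^n)_0$ repeatedly gives $(v,0)\approx(v+\omega^{ni-1},0)$ for all $v$ and all $i\ge0$. So letters are equivalent if their first coordinates are congruent modulo the additive subgroup $H_n=\omega^{-1}\F_2[\omega^n]$. Conversely, \eqref{eq:RS} shows that $(v,\varepsilon)\mapsto v+H_n$ defines a bijective inner encoding of $\theta^n$. Hence
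\[ |\Pp_{n,0}|=2^m/|\F_2[\omega^n]| . \]

Let $m$ be prime. Then the subfield $\F_2[\omega^n]$ is all of $K$ unless $\omega^n=1$. So $\Pp_{n,0}$ has one member for $n<d-1$, and $2^{m-1}$ members for $n=d-1$. Thus $X_\theta$ has a bijective factor, and the bound $d-1$ is attained. For $m=2$ the factor is generated by $0\mapsto00010010$, $1\mapsto11101101$. No bijective factor of these shifts is almost injective.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fold}(3), (2) implies (1). By Theorem \ref{thm:power}, (1) implies (2). The family is that of the maps $F_t$ in Theorem \ref{thm:count}. Examples \ref{ex:count} and \ref{ex:RS} show that the bounds are attained.
\end{proof}

\subsection{Computing the maximal factors}

The following lemma locates the values of $k$ which matter.

\begin{lem}\label{lem:candidates}
Suppose that $k>0$ and that $\Pp_{n,k}$ has more than $h$ members. Then there are letters $a,b,a',b'$ such that $k$ is the only $m\in[0,\ell^n)$ with $(\theta^n)_m(a)=a'$ and $(\theta^n)_m(b)=b'$.
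\end{lem}

\begin{proof}
Let $F:X\to X_\eta$ be given by the fold of $\theta^{[n,k]}$. By Lemma \ref{lem:fold}(1), $x_i$ determines both $F(x)_{i-1}$ and $F(x)_i$. By Lemma \ref{lem:periodic} there are $x,y$ with $F(x)_{-1}=F(y)_{-1}$ and $F(x)_0\ne F(y)_0$. Since $F\theta^n=\sigma^{-k}\eta F$, the points $F\theta^n(x)$ and $F\theta^n(y)$ agree on $[k-\ell^n,k)$ and differ everywhere on $[k,k+\ell^n)$. So $m=k$ is the only $m\in[0,\ell^n)$ for which they agree at $m-1$ and differ at $m$. Whether this happens is determined by the pair $((\theta^n)_m(x_0),(\theta^n)_m(y_0))$. Take $a=x_0$, $b=y_0$, and let $a',b'$ be their images under $(\theta^n)_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The set $\Aa^{(2)}$ is obtained from the two-letter subwords of the words $\theta(a)$ by closing under $ab\mapsto\theta_{\ell-1}(a)\theta_0(b)$. We find $h$ and $\gamma$ by trying all moduli up to $|\Aa|$.

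The {\em pair graph} of a substitution $\zeta$ has an edge labelled $m$ from $(u,v)$ to $(\zeta_m(u),\zeta_m(v))$. To find a minimal set, start with the image $U$ of $\zeta_0$. As long as some path leads from two distinct elements of $U$ to the diagonal, replace $U$ by its image along a shortest such path. When this stops, every element of $S_\zeta$ is injective on $U$, so $U$ is a minimal set. This gives $c$ and $d$. The pairs which lie in a common minimal set are those which can be reached from $U^2$. Taking $\zeta=\theta^{(0,1)}$, we obtain $\alpha_\theta$.

To test $\alpha_\theta$ for aperiodicity, we merge letters with equal images until Lemma \ref{lem:periodic} applies. Such a merger does not affect the aperiodicity of a primitive substitution $\zeta$. Indeed, the merged version of $x$ determines $\zeta(x)$, and finitely many shifts of $\zeta(X_\zeta)$ cover $X_\zeta$.

Now fix $n\le d-1$. For each $(a,b,a',b')\in\Aa^4$ we compute the least $m$ with $(\theta^n)_m(a)=a'$ and $(\theta^n)_m(b)=b'$, if there is one. Its digits label the lexicographically first path of length $n$ from $(a,b)$ to $(a',b')$ in the pair graph of $\theta$, and this path can be found one edge at a time. By Lemma \ref{lem:candidates}, these numbers and $0$ include every $k$ for which $|\Pp_{n,k}|>h$.

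For each such $k$ we compute $\Pp_{n,k}$ without writing out $\theta^{[n,k]}$. For $u,v\in\Aa^{(2)}$, we need the set of images of $(u,v)$ under its column maps. This is the set of two-letter subwords of the word $(\theta\times\theta)^n(u,v)$ over $\Aa^2$, restricted to the positions $[k,k+\ell^n]$. That interval is a union of $O(n\ell)$ intervals of the form $[j\ell^i,(j+1)\ell^i)$ with $i\le n$. On each of them the word is $(\theta\times\theta)^i(e)$, where $e\in\Aa^2$ is found from the digits of $j$. The first letter, the last letter and the two-letter subwords of all the words $(\theta\times\theta)^i(e)$ are computed by induction on $i$. We thus obtain the edges of the pair graph of $\theta^{[n,k]}$, without their labels, in polynomial time. The relation $\approx$ is obtained from the diagonal by closing under transitivity and under moves along these edges in either direction.

This decides the criterion of Theorem \ref{thm:main} and finds all the offsets. Theorem \ref{thm:power} then gives the partitions $\Pp^t$. Finally, a bijective inner encoding has at most $c$ letters, so the criterion of Theorem \ref{thm:ai} holds if and only if $|\Pp_{1,k}|=c$ for some $k$.
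\end{proof}

We end with substitutions which need not have constant length. A shift is {\em automatic} if it is the orbit closure of an automatic sequence.

\begin{cor}\label{cor:general}
It is decidable whether the shift $X_\varphi$ of a primitive aperiodic substitution $\varphi$ has a bijective factor.
\end{cor}

\begin{proof}
Krawczyk and M\"ullner \cite{KM} prove that $X_\varphi$ has an infinite automatic factor if and only if it is itself automatic, and they give an algorithm which decides this. If $X_\varphi$ is not automatic, it has no bijective factor. If it is, then by \cite[Theorem 22]{MY} it is conjugate to $X_\theta$ for some primitive constant length substitution $\theta$. Conjugacy of minimal substitution shifts is decidable \cite{DL}, so we can find such a $\theta$ by enumeration. Now apply Theorem \ref{thm:poly}.
\end{proof}

\end{document}
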